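\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bar\alpha}
\newcommand{\cE}{\mathcal E}

\title{The speed of traveling waves and the critical discount rate\\ in a mean field learning model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papanicolaou, Ryzhik and Velcheva showed that the diffusive Lucas--Moll model has a traveling wave, slower than the Fisher-KPP wave, when the discount rate and the search efficiency are large. We determine the critical discount rate and the minimal wave speed up to absolute constants, for all parameters and all strictly concave search functions. For the search function $\ba\sqrt s$ and diffusivity $\kappa<\ba$, the critical discount rate lies between $\kappa^{3/5}\ba^{2/5}$ and $3\kappa^{3/5}\ba^{2/5}$. We also find the exact asymptotics of the speed for small diffusion, for a large discount rate, and near the critical search efficiency.
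\end{abstract}

\section{Introduction}

The subject of this paper is the growth rate of the economy in the mean field learning model of Lucas and Moll~\cite{LM}. An agent with log-productivity $x$ who searches for a fraction $s$ of the time produces at the rate $(1-s)e^x$. The agent meets others at the rate $\alpha(s)$, and keeps the better of the two productivities after a meeting. Experimentation makes $x$ diffuse with a diffusivity $\kappa>0$, and future production is discounted at a rate $\rho>\kappa$. Throughout the paper, we assume that
\begin{equation}\label{alpha}
\alpha\in C[0,1]\cap C^1(0,1]\ \hbox{ is increasing and strictly concave},\qquad \alpha(0)=0,
\end{equation}
and set $\ba=\alpha(1)$. We also let
\[
H(I)=\max_{s\in[0,1]}\,[1-s+\alpha(s)I],\qquad I\ge0,
\]
and denote the maximizer by $S(I)$.

Along a balanced growth path with a growth rate $c>0$, the fraction of agents above the level $x$ is $F(x-ct)$, and the value function is $e^{ct}Q(x-ct)$. With $\psi=-F'$, these functions solve
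\begin{equation}\label{tw}
\begin{aligned}
&-cF'-\kappa F''=F(x)\int_{-\infty}^x\alpha(s^*(y))\psi(y)dy,\qquad s^*=S(I),\\
&(\rho-c)Q+cQ'-\kappa Q''=e^xH(I),\qquad I(x)=e^{-x}\int_x^\infty[Q(y)-Q(x)]\psi(y)dy.
\end{aligned}
\end{equation}
As in~\cite{PRV}, a \emph{traveling wave} is a classical solution to (\ref{tw}) such that $F$ is non-increasing, $Q$ is non-decreasing, and
\begin{equation}\label{bc}
F(-\infty)=1,\quad F(+\infty)=0,\quad Q(-\infty)>0,\quad \lim_{x\to+\infty}e^{-x}Q(x)=\frac1{\rho-\kappa}.
\end{equation}
A wave is \emph{critical} if $c=2\sqrt{\kappa\gamma}$, where $\gamma=\int\alpha(s^*)\psi$ is the average meeting rate.

Balanced growth paths without diffusion were constructed in~\cite{BLW1,BLW2}. With diffusion and a constant meeting rate $\ba$, one obtains the Fisher-KPP equation, whose minimal speed is $c_{FKPP}=2\sqrt{\kappa\ba}$; see~\cite{Luttmer} for the economics of this case. Existence of a critical wave for the coupled system was conjectured in~\cite{ABLLM}. Papanicolaou, Ryzhik and Velcheva~\cite[Theorem 1.1]{PRV} proved it for $\alpha(s)=\ba\sqrt s$, when $\ba$ and $\rho$ exceed unspecified thresholds, with the bound $0<c<c_{FKPP}$. Porretta and Rossi~\cite{PR} treated general search functions with $\alpha'(0)=+\infty$ and $\alpha'(1)>0$. They constructed a critical wave when $\ba>\kappa$ and $\rho\ge c_{FKPP}$, and showed that every wave satisfies $2\kappa<c<\min(\rho,\kappa+\ba)$. The regime $\ba<\kappa$, which has no waves, is studied in~\cite{BNRR}.

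These results place both the critical speed and the discount rate needed for existence somewhere between $2\kappa$ and $2\sqrt{\kappa\ba}$. The ratio of the two bounds is unbounded, and neither of them gives the right order in general. Our first result finds the right order in the setting of~\cite{PRV}. We write $X\asymp Y$ if $X/Y$ lies between two positive absolute constants.

\begin{thm}\label{thm1}
Let $\alpha(s)=\ba\sqrt s$. A traveling wave exists if and only if $\ba>\kappa$ and $\rho>\rho_0$, where the threshold $\rho_0=\rho_0(\kappa,\ba)$ satisfies
\begin{equation}\label{rho-sqrt}
\kappa^{3/5}\ba^{2/5}<\rho_0<3\kappa^{3/5}\ba^{2/5}.
\end{equation}
In that case, critical waves exist, and they all move with the minimal wave speed $c_*$. With $d=\ba/\kappa-1$, we have
\begin{align}
c_*-2\kappa&\asymp\min\Big\{\kappa^{3/5}\ba^{2/5},\ \Big(\frac{\kappa^2\ba^2}{\rho}\Big)^{1/3},\ \ba\Big(\frac\kappa\rho\Big)^{1/2}\Big\}&&\hbox{if }d\ge1,\label{c-sqrt1}\\
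c_*-2\kappa&\asymp\kappa\min\Big\{d,\ \Big(\frac{\kappa d}{\rho\log(e/d)}\Big)^{1/2}\Big\}&&\hbox{if }0<d\le1.\label{c-sqrt2}
\end{align}
\end{thm}

The exponents $2/5$ and $1/3$ come from a law that holds for every search function, with constants that do not depend on that function.

\begin{thm}\label{thm2}
Let $\alpha$ satisfy (\ref{alpha}). There are no traveling waves if $\ba\le\kappa$. If $\ba>\kappa$, there is $\rho_0\in(2\kappa,c_{FKPP})$ such that traveling waves exist if and only if $\rho>\rho_0$. For such $\rho$, critical waves exist, and they all move with the minimal wave speed $c_*$. Moreover,
\begin{align}
\rho_0&\asymp\sup_{0<s\le1}\min\Big\{\sqrt{\kappa\alpha(s)},\ \frac\kappa s\Big\},\label{law-rho}\\
c_*&\asymp\kappa+\sup_{0<s\le1}\min\Big\{\sqrt{\kappa\alpha(s)},\ \frac\kappa s\cdot\frac{\alpha(s)}{\rho+\alpha(s)}\Big\}.\label{law-c}
\end{align}
In the region where waves exist, $c_*$ is strictly decreasing in $\rho$, the ratio $c_*/c_{FKPP}$ is strictly increasing in $\kappa$, and $c_*$ strictly increases if $\alpha$ is multiplied by a constant larger than one.
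\end{thm}

The two terms in the minimum in (\ref{law-c}) have a simple economic meaning. The first is the order of the growth rate if everyone searches for a fraction $s$ of the time. The second is an incentive constraint. Fast growth comes with a narrow distribution of knowledge, of width $\kappa/c$, and then a meeting brings too little to justify that much search.

Next, we give the exact asymptotics at the edges of the parameter region. We include the endpoint $\rho=\rho_0$ by setting $c_*=\rho_0$ there. Let
\begin{equation}\label{params}
\lambda=\frac{c_*}{2\kappa},\quad \gamma=\kappa\lambda^2,\quad \eps=\frac1\lambda,\quad
\theta=\frac{\gamma}{\rho-\kappa+\gamma},\quad
\Theta=\frac{\lambda}{(\lambda-1)^2(\rho-\kappa+\gamma)}=\frac{\eps\theta}{(1-\eps)^2\gamma},
\end{equation}
and define $\sigma\in(0,1)$ by $\alpha(\sigma)=\gamma$.

\begin{thm}\label{thm3}
Fix a search function that satisfies (\ref{alpha}).

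(i) Assume that $\alpha(ts)/\alpha(s)\to t^\eta$ as $s\to0$, for all $t>0$ and some $\eta\in(0,1]$. Let $\kappa\to0$, with any $\rho\ge\rho_0$, so that $(\eps,\theta)\to(\eps_0,\theta_0)$. Then $\eps_0\theta_0=0$ and
\begin{equation}\label{Klim}
\alpha'(\sigma)\Theta\to K_\eta(\eps_0,\theta_0)\in(0,\infty),
\end{equation}
a constant that depends only on $\eta$, $\eps_0$ and $\theta_0$. For $\eta=1$, it is given by
\begin{equation}\label{K1}
\frac1{K_1(\eps_0,\theta_0)}=\frac{2+\sqrt{\theta_0}}{1+\sqrt{\theta_0}}-\eps_0.
\end{equation}

(ii) For a fixed $\kappa<\ba$, the product $\sqrt\rho\,(c_*-2\kappa)$ has a finite positive limit as $\rho\to+\infty$.

(iii) Assume that $\alpha'(1)>0$, and let $\mu=1-(c_*/c_{FKPP})^2$. As $\kappa\uparrow\ba$, we have, uniformly in $\rho\ge\rho_0$,
\begin{equation}\label{loglaw}
\frac{\mu}{\log(1/\mu)}\sim\frac{\rho-\kappa}{\kappa}\,(\lambda-1)^2.
\end{equation}
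\end{thm}

For the search functions $\alpha(s)=\ba s^\eta$, $0<\eta<1$, used in~\cite{LM}, part (i) gives
\begin{equation}\label{power}
\rho_0\sim B_\eta\big(\ba\kappa^{1+\eta}\big)^{1/(2+\eta)},\qquad
c_*\sim B'_\eta\Big(\frac{\ba\kappa}{\rho^\eta}\Big)^{1/(2-\eta)}\qquad\hbox{as }\kappa\to0.
\end{equation}
Here $\rho$ is fixed in the second formula, and $B_\eta,B_\eta'>0$ depend only on $\eta$. If $\alpha'(0)<+\infty$, it gives
\begin{equation}\label{finite}
\rho_0\sim\big(12\,\alpha'(0)\kappa^2\big)^{1/3}\qquad\hbox{as }\kappa\to0.
\end{equation}
For bounded $\rho$, and with $d=\ba/\kappa-1$, part (iii) becomes
\begin{equation}\label{deficit}
c_{FKPP}-c_*\sim\frac{\rho-\kappa}{2}\,d^2\log\frac1d\qquad\hbox{as }\kappa\uparrow\ba.
\end{equation}
A change of the time unit multiplies $\kappa$, $\alpha$, $\rho$ and $c$ by the same factor, so Theorem~\ref{thm3} also covers the limits $\ba\to+\infty$ and $\ba\downarrow\kappa$. For $\eta<1$, the constant $K_\eta$ is characterized by a limit problem, but we have no closed formula for it. We do not consider the time-dependent problem.

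The monotonicity statements in Theorem~\ref{thm2} confirm the numerical observations of~\cite[Section~4.3]{PRV}. That paper also makes two predictions about the transition point $x_0$, below which agents do not produce: with $F(0)=1/2$, it should tend to $+\infty$ both as $\ba$ and as $\rho$ decrease to their thresholds. The first is correct, and the proof of (\ref{loglaw}) shows that $x_0\sim\log(1/\mu)$. The second fails for waves that satisfy (\ref{bc}). Indeed, $\gamma\ge\ba(1-F(x_0))$ and $c_*<\rho_0$, so the fraction $F(x_0)$ of producing agents is larger than $1-(\rho_0/c_{FKPP})^2>0$ for all $\rho>\rho_0$.

We take from~\cite{PR} the formulation of the problem in terms of $e^{-x}Q'$, and the comparison arguments use the sliding method of~\cite{BN}. The main new ingredient is a set of bounds on the rescaled critical wave that depend neither on the parameters nor on the search function.

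{\bf Organization of the paper.} Section~\ref{sec:red} contains the reformulation of the system, and Section~\ref{sec:bounds} the uniform bounds. In Section~\ref{sec:exist}, we prove existence and a comparison principle, which together define $c_*$ and $\rho_0$. Theorem~\ref{thm2} and most of Theorem~\ref{thm1} are proved in Section~\ref{sec:size}. Theorem~\ref{thm3}, its consequences, and (\ref{c-sqrt2}) are proved in Section~\ref{sec:asym}.

\section{The reduced system}\label{sec:red}

The function $S$ is continuous and non-decreasing, with $S(0)=0$ and $S(+\infty)=1$. The function $H$ is convex and $C^1$, and
\begin{equation}\label{H}
H(0)=1,\qquad H'=\alpha(S),\qquad H-IH'=1-S.
\end{equation}

\subsection{The distribution of agents}

We first look at the equation for $F$ alone. A \emph{profile} is a triple $(c,F,A)$ such that $c>0$, the function $A\ge0$ is non-increasing, $F\in C^2(\R)$ is non-increasing from $1$ to $0$, the integral $\gamma=\int A\psi$ is finite, and
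\begin{equation}\label{prof}
\kappa F''+cF'+FG=0,\qquad G(x)=\int_{-\infty}^xA\psi\,dy.
\end{equation}
A profile is critical if $c^2=4\kappa\gamma$. Uniqueness for linear ODEs implies that $F>0$. The function $h=\psi/F$ satisfies
\begin{equation}\label{ric}
\kappa h'=\kappa h^2-ch+G,\qquad \kappa h''+(c-2\kappa h)h'=AFh\quad\hbox{a.e.}
\end{equation}

\begin{lemma}\label{lem-h}
The function $h$ increases strictly from $0$ to the smaller root $\lambda$ of $\kappa\lambda^2-c\lambda+\gamma=0$. In particular, $c\ge2\kappa\lambda$ and $\gamma\ge\kappa\lambda^2$, with equalities exactly for critical profiles.
\end{lemma}

\begin{proof}
If $h'(x_1)<0$, then $h'<0$ on $(-\infty,x_1]$ by the second equation in (\ref{ric}). This is impossible, since $h\ge0$ is integrable at $-\infty$. Thus $h'\ge0$ and $h(-\infty)=0$. If $h'(x_1)=0$, the same equation gives $h=0$ on $(-\infty,x_1]$. Then $(F,h,G)=(1,0,0)$ there, and hence everywhere, by uniqueness for the first order system that these three functions solve. Therefore, $h'>0$. The function $h$ is bounded, as it would otherwise blow up at a finite point, and its limit $\lambda$ is a root. It is the smaller one because $\kappa h^2-ch+\gamma\ge\kappa h'>0$.
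\end{proof}

\subsection{The marginal value of knowledge}

Consider a profile with $A=\alpha(s)$, where $s:\R\to[0,1]$ is non-increasing. Let $z$ be the unique bounded solution to the first equation below, and define $I$ by the second:
\begin{equation}\label{z}
-\kappa z''+(c-2\kappa)z'+(\rho-\kappa+AF)z=1-s,\qquad I(x)=\int_x^\infty e^{y-x}zF\,dy.
\end{equation}
The maximum principle gives $0\le z\le1/(\rho-\kappa)$, so $z'$ and $z''$ are bounded. Since $AF$ and $s$ are non-increasing, comparing $z$ with its translates shows that $z$ is non-decreasing.

We call $(c,F,z)$ a \emph{reduced wave} if $I$ is finite and $s=S(I)$. Translates of reduced waves are reduced waves. For a reduced wave, $I$ decreases from $+\infty$ to $0$, and $A$ goes from $\ba$ to $0$. Hence $z(+\infty)=1/(\rho-\kappa)$, and $0<z<1/(\rho-\kappa)$ by the strong maximum principle. As $F(x)\ge F(0)e^{-\lambda x}$ for $x\ge0$, finiteness of $I$ forces
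\begin{equation}\label{nec}
\lambda>1,\qquad c>2\kappa,\qquad \kappa<\gamma<\ba.
\end{equation}
By (\ref{H}), a reduced wave satisfies
\begin{equation}\label{z2}
I'+I=-zF,\qquad -\kappa z''+(c-2\kappa)z'+(\rho-\kappa)z=e^{-x}\big(e^xH(I)\big)'.
\end{equation}
The conditions (\ref{nec}) and the next lemma are due to~\cite{PR}, in a slightly different setting.

\begin{lemma}\label{lem-red}
The relation $Q'=e^xz$ is a one-to-one correspondence between traveling waves and reduced waves with $c<\rho$.
\end{lemma}

\begin{proof}
For a traveling wave, $e^xI=\int_x^\infty Q'F$ is non-increasing and has a limit $J\in(0,\infty)$ at $-\infty$. Thus $(c,F,\alpha(s^*))$ is a profile, and $e^xH(I)\to\ba J$ as $x\to-\infty$. Passing to this limit in the equation for $Q$ gives
\begin{equation}\label{Qleft}
(\rho-c)Q(-\infty)=\ba J,
\end{equation}
so $c<\rho$. Differentiating the equation for $Q$ gives (\ref{z2}), and hence (\ref{z}). Interior estimates show that $p=Q'\le C(1+e^x)$. Since $-\kappa p''+cp'+(\rho-c)p\le e^x$, the maximum principle on $(-\infty,0)$ improves this to $p\le Ce^x$, so $z$ is bounded.

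Conversely, given a reduced wave with $c<\rho$, set $p=e^xz$ and $(\rho-c)Q=e^xH(I)-cp+\kappa p'$. Then $Q'=p$ by (\ref{z2}), so (\ref{tw}) holds. The conditions (\ref{bc}) follow from (\ref{Qleft}) and $z(+\infty)=1/(\rho-\kappa)$.
\end{proof}

The remaining conclusions of~\cite[Theorem 1.1]{PRV} hold for every traveling wave. We have $C^{-1}e^x\le Q\le C(1+e^x)$ by (\ref{bc}), and $\int|F'|^2\le\lambda$ by Lemma~\ref{lem-h}. If $\alpha'(1)>0$, then $s^*=1$ exactly on $(-\infty,x_0]$, where $I(x_0)=1/\alpha'(1)$.

\section{A priori bounds for critical profiles}\label{sec:bounds}

Take a critical profile with $F(0)=1/2$. We use $\lambda x$ as the new space variable and divide $A$ and $G$ by $\gamma$. The functions keep their names, with $\psi=-F'$ and $h=\psi/F$ computed in the new variable, while the constants $\kappa$, $c$, $\gamma$ and $\lambda$ keep their original values. The result is a \emph{normalized profile}:
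\begin{equation}\label{norm}
F''+2F'+FG=0,\qquad G(x)=\int_{-\infty}^xA\psi\,dy,\qquad G(+\infty)=1,\qquad F(0)=\frac12.
\end{equation}
In this section, $C$ denotes absolute constants.

\subsubsection*{Uniform bounds for $F$}

\begin{lemma}\label{lem-F}
Every normalized profile satisfies
\begin{equation}\label{F1}
1-F\le G\le1,\qquad A(1-F)\le1,\qquad A(-4)\ge\frac12,\qquad \frac25(1-F)\le h\le1.
\end{equation}
In addition, there is $b\in[1/8,C]$ such that
\begin{equation}\label{F2}
e^xF(x)\ge\frac{1+x}8,\qquad |e^xF(x)-bx|\le C\qquad\hbox{for all }x\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The function $A$ is non-increasing and has mean one with respect to $\psi\,dx$. Its mean $G/(1-F)$ over $(-\infty,x)$ is therefore at least $\max(1,A(x))$, which gives the first two claims. If $A(-4)<1/2$, then $G\ge1/2$ and $h'\ge1/2-2h$ on $[-4,\infty)$. This leads to $\log2\ge\int_{-4}^0h\ge7/8$, which is false. Next, $\phi=h-\frac25(1-F)$ is bounded, and
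\[
\phi'=h^2-2h+G-\frac25hF\ge-\frac{12}5h+1-F\ge-\frac{12}5\phi.
\]
Integration from $-\infty$ gives $\phi\ge0$, and (\ref{F1}) is proved. It follows that
\begin{equation}\label{odds}
\Big(\log\frac{1-F}{F}\Big)'=\frac h{1-F}\ge\frac25.
\end{equation}

In particular, $F\le1/18$ for $x\ge8$. As $h'\ge(1-h)^2-F$, we have $h'\ge1/18$ for such $x$ as long as $h\le2/3$. Hence $h\ge2/3$ for $x\ge20$, and $F\le Ce^{-2x/3}$. The function $P=e^xF$ is convex, since $P''=P(1-G)$, and $P''\le e^xF^2\le Ce^{-x/3}$. Moreover, $P(0)=1/2$ and
\[
\frac12\ge P'(0)\ge P(0)-P(-1)\ge\frac12-\frac1e>\frac18.
\]
This gives (\ref{F2}), with $b=P'(+\infty)$.
\end{proof}

\subsubsection*{Uniform bounds for the benefit of search}

Assume now that the original profile has $A=\alpha(s)$ and $\lambda>1$. Define $\eps$, $\theta$ and $\Theta$ in terms of $\lambda$ and $\gamma$ as in (\ref{params}), and let $w=(\rho-\kappa+\gamma)z$. Then $w$ is non-decreasing, $0\le w\le1/(1-\theta)$, and (\ref{z}) becomes
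\begin{gather}
\theta\big[-w''+2(1-\eps)w'+AFw\big]+(1-\theta)w=1-s,\label{w}\\
I=\Theta U,\qquad U(x)=(1-\eps)^2\int_x^\infty e^{\eps(y-x)}wF\,dy.\label{U}
\end{gather}
Note that $e^{\eps x}U$ is non-increasing, and that
\begin{equation}\label{rc}
\rho\ge c\quad\hbox{if and only if}\quad\frac{1-\theta}\theta\ge2\eps-\eps^2,
\end{equation}
with equality when $\rho=c$. The next lemma shows that $\Theta$ is the size of $I$ for a typical agent.

\begin{lemma}\label{lem-w}
We have
\begin{gather}
\theta w'\le\frac1{2(1-\eps)},\qquad \int w\psi\ge1-\frac\gamma\ba,\qquad \int w(1-F)\psi\le\frac1{1-\eps},\label{w1}\\
U(x)\ge\frac1{40}\Big(1-\frac\gamma\ba\Big)e^{-x}\qquad\hbox{for }x\ge0.\label{Ulow}
\end{gather}
If $\rho\ge c$, then $w\le C(1+x_+)$ and $U(-4)\le C$.
\end{lemma}

\begin{proof}
By (\ref{w}), $\theta(e^{-2(1-\eps)x}w')'\ge-e^{-2(1-\eps)x}$. Integration from $x$ to $+\infty$ gives the bound on $w'$. The density satisfies $-\psi''-2\psi'+AF\psi=G\psi$, and both $\psi$ and $\psi'=FG-2\psi$ vanish at $\pm\infty$. Thus, multiplying (\ref{w}) by $\psi$ and integrating, we get
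\[
\int(\theta G+1-\theta)w\psi=1-\int s\psi+2\eps\theta\int w'\psi.
\]
Concavity gives $s\le\alpha(s)/\ba$, so the right side lies between $1-\gamma/\ba$ and $1/(1-\eps)$. As $1-F\le\theta G+1-\theta\le1$, this proves (\ref{w1}).

Since $F\ge\psi$ and $w$ is non-decreasing, Chebyshev's integral inequality for the measure $\psi\,dx$ gives
\begin{equation}\label{cheb}
\int_x^\infty e^{\eps(y-x)}wF\,dy\ge\Big(1-\frac\gamma\ba\Big)\int_x^\infty e^{\eps(y-x)}\psi\,dy,\qquad x\in\R.
\end{equation}
Now (\ref{Ulow}) follows, because $\psi(y)\ge F(y)/5\ge ye^{-y}/40$ for $y\ge0$.

Finally, let $\rho\ge c$. If $\theta\le2/3$, then $w\le3$. If $\theta>2/3$, then $\eps<1/2$ by (\ref{rc}), and (\ref{w1}) gives $w'\le3/2$ and $w(0)\le16/3$. In both cases, $U(-4)\le C$ by (\ref{F2}) and (\ref{U}).
\end{proof}

\section{Existence and comparison of the waves}\label{sec:exist}

\subsection{The fixed point argument}

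For a fixed $\rho$, critical reduced waves were constructed in~\cite{PR}. We give a short proof that also covers the case $\rho=c$. It uses the fact that (\ref{prof}) is local when the strategy is a function of the rank $F$, as noted for $s=F$ in~\cite{BNRR}.

\begin{prop}\label{prop-ex}
Let $\ba>\kappa$. A critical reduced wave exists for each $\rho>\kappa$. There is also $\rho_0\in(2\kappa,c_{FKPP})$ such that a critical reduced wave exists with $c=\rho=\rho_0$.
\end{prop}

\begin{proof}
The non-decreasing functions $a:(0,1)\to[0,\ba]$ form a compact convex subset $\mathcal C$ of $L^1(0,1)$. We define a map $\mathcal T:\mathcal C\to\mathcal C$. Let $\gamma=\int_0^1a$. If $\gamma\le\kappa$, set $\mathcal Ta\equiv\ba$.

If $\gamma>\kappa$, let $c=2\sqrt{\kappa\gamma}$ and $f(v)=v\int_v^1a$. This function is Lipschitz, vanishes at $0$ and $1$, and satisfies $0<f(v)\le\gamma v$ on $(0,1)$. By the classical theory~\cite{KPP,GK}, the equation $\kappa F''+cF'+f(F)=0$ has a unique solution that decreases from $1$ to $0$ and has $F(0)=1/2$. Then $(c,F,a(F))$ is a critical profile with $\lambda>1$. We define $z$ and $I$ by (\ref{z}) with $s=\alpha^{-1}(a(F))$, using the given $\rho$ for the first claim and $\rho=c$ for the second. We then set $\mathcal Ta=H'(I\circ F^{-1})$.

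To check continuity, let $a_j\to a$ in $\mathcal C$, so that $a_j\to a$ at the continuity points of $a$. If $\gamma>\kappa$, then Lemma~\ref{lem-F} and uniqueness of $F$ and $z$ imply that $F_j\to F$ and $z_j\to z$ locally uniformly. By (\ref{F2}) and dominated convergence, $I_j\to I$, so $\mathcal Ta_j\to\mathcal Ta$. If $\gamma_j>\kappa=\gamma$, then $\Theta_j\to+\infty$. By (\ref{odds}) and (\ref{Ulow}), we have $I_j\circ F_j^{-1}\to+\infty$ pointwise, so $\mathcal Ta_j\to\ba$. The remaining cases are trivial.

The Schauder theorem gives a fixed point. It has $\gamma>\kappa$ because $\ba>\kappa$, and thus defines a critical reduced wave. The bounds on $\rho_0$ follow from (\ref{nec}).
\end{proof}

\subsection{Comparison of the profiles}

It was shown in~\cite{PR} that, for given $A$ and $c$, the critical profile is the lowest one. We need a related comparison for the logarithmic slopes, with different $A$ and $c$.

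\begin{lemma}\label{lem-comp}
Let $(c_i,F_i,A_i)$, $i=1,2$, be profiles with $\kappa=1$ and continuous $A_i$. Assume that the first one is critical, $A_1$ is not constant, $c_1\ge c_2$ and $A_1\le A_2$. Then $h_1\ge h_2$, and hence $F_1\le F_2$.
\end{lemma}

\begin{proof}
For $\tau\ge0$, we evaluate the first profile at $x+\tau$, without showing $\tau$ in the notation. The inequality $A_1\le A_2$ is preserved. The function $\ell=h_2-h_1$ is decreasing in $\tau$, and $F_1/F_2=\exp\int_{-\infty}^x\ell$. By (\ref{ric}),
\begin{gather}
\ell'=(h_1+h_2-c_2)\ell+g,\qquad g=(c_1-c_2)h_1+G_2-G_1,\label{l1}\\
\ell''+(c_2-2h_2)\ell'-(2h_1'+A_2F_2)\ell=(c_1-c_2)h_1'+(A_2F_2-A_1F_1)h_1.\label{l2}
\end{gather}

\emph{The left tail.} We claim that for all large $L$, independently of $\tau$, the inequality $\ell(-L)\le0$ implies that $N=\int_{-\infty}^{-L}\ell_+$ vanishes. Let $(x_1,x_2)$ be a component of $\{x<-L:\ell>0\}$. By (\ref{l1}), $g(x_2)\le0\le g(x_1)$. This includes the case $x_1=-\infty$, as $g(-\infty)=0$. On this component, $h_1<h_2$ and $F_1-F_2\le N$. Therefore,
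\[
0\ge\int_{x_1}^{x_2}g'\ge\int_{x_1}^{x_2}A_2(\psi_2-\psi_1)\ge\int_{x_1}^{x_2}A_2(F_2\ell-Nh_2).
\]
Summing over the components gives $(A_2F_2^2)(-L)N\le G_2(-L)N$. As $G_2(-\infty)=0$, the claim follows.

\emph{The right tail.} We have $\lambda_1=c_1/2\ge c_2/2\ge\lambda_2$. Let $q(\tau)=\lim_{x\to+\infty}F_1/F_2$. If $\lambda_1>\lambda_2$, then $q=0$. Otherwise, both profiles are critical with the same $c$ and $\gamma$, and $q(\tau)=q(0)e^{-\lambda_1\tau}$ by (\ref{F2}). Let $\tau_0\ge0$ satisfy $q(\tau_0)<1$. We claim that for all large $L$ and all $\tau\ge\tau_0$, the inequality $\ell(L)\le0$ implies $\ell\le0$ on $[L,\infty)$. This is clear if $\lambda_1>\lambda_2$. In the other case, $\psi_1/\psi_2\to q(\tau)$, and $\psi_1'=F_1(G_1-c_1h_1)$ is negative far to the right. Thus $\psi_1\le\psi_2$ on $[L,\infty)$ for all $\tau\ge\tau_0$. Then $g=\int_x^\infty(A_1\psi_1-A_2\psi_2)\le0$ there, and the claim follows from (\ref{l1}).

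\emph{Sliding.} For a fixed $L$ and large $\tau$, we have $\ell<0$ on $[-L,L]$, and hence $\ell\le0$ on $\R$. Let $\tau_*\ge0$ be the smallest shift for which $\ell\le0$ on $\R$, and suppose that $\tau_*>0$. At $\tau=\tau_*$, the right side of (\ref{l2}) is non-negative, so either $\ell<0$ or $\ell\equiv0$. The latter would give $A_1(x+\tau_*)=A_2(x)\ge A_1(x)$ for the unshifted $A_1$, which would then be constant. Thus $\ell<0$ and $q(\tau_*)<1$. The two claims now allow us to decrease $\tau_*$, a contradiction.
\end{proof}

\subsection{Comparison of the speeds}

The coupled system has no evident comparison principle: in (\ref{z}), a larger $F$ increases $I$ directly but decreases it through $z$. We get around this by factoring the operator in (\ref{z2}) and inverting only one of the two factors.

\begin{prop}\label{prop-comp}
Consider two reduced waves with speeds $c_i$, parameters $\kappa_i$, $\rho_i$ and search functions $m_i\alpha$, where $m_i>0$. Assume that the first wave is critical and that
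\begin{equation}\label{order}
\kappa_1\le\kappa_2,\qquad \rho_1\ge\rho_2,\qquad m_1\le m_2,\qquad c_1/\sqrt{\kappa_1}\ge c_2/\sqrt{\kappa_2}.
\end{equation}
If $\kappa_1<\kappa_2$, assume also that $c_1\le\rho_1$. Then all four relations in (\ref{order}) are equalities.
\end{prop}

\begin{proof}
Suppose that at least one of them is strict. For each wave, let $\nu=\sqrt\kappa$, $v=c/\nu$, $\zeta=\nu z$ and $R=mI$, and use $x/\nu$ as the space variable. Then $(v,F,mH'(R))$ is a profile with unit diffusivity and decay rate $l=\nu\lambda>\nu$. With $D=d/dx$, the system (\ref{z2}) reads
\begin{equation}\label{zeta}
R'+\nu R=-mF\zeta,\qquad -\zeta''+(v-2\nu)\zeta'+(\rho-\nu^2)\zeta=(D+\nu)H(R).
\end{equation}
We also have
\begin{equation}\label{ends}
\lim_{x\to-\infty}e^{\nu x}R=J\in(0,\infty),\qquad \lim_{x\to+\infty}\frac RF=\frac{m\nu}{(\rho-\nu^2)(l-\nu)}.
\end{equation}
Either $l_1>l_2$, or both waves are critical and $v_1=v_2$. In both cases, $R_1/R_2$ is bounded, by (\ref{ends}) and (\ref{F2}). As $-C\le R_1'/R_1\le-\nu_1$, we may translate the first wave so that $\sup R_1/R_2=1$. Lemma~\ref{lem-comp} then gives $h_1\ge h_2$ and $F_1\le F_2$.

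The limit of $R_1/R_2$ at $+\infty$ is zero if $l_1>l_2$. If $l_1=l_2$, it is less than one by (\ref{ends}), since one of the first three relations in (\ref{order}) is then strict. Hence the supremum is attained either at a finite point or at $-\infty$.

Choose $\beta_\pm>0$ so that
\[
-D^2+(v_1-2\nu_1)D+\rho_1-\nu_1^2=(\beta_+-D)(D+\beta_-).
\]
Let $\omega=\zeta_1-\zeta_2$, $\delta=\nu_2-\nu_1\ge0$ and $\Delta=H(R_1)-H(R_2)\le0$. Subtracting the equations (\ref{zeta}) gives
\begin{gather*}
(\beta_+-D)(D+\beta_-)\omega=(D+\nu_1)\Delta-\delta H(R_2)-E,\\
E=(v_1-v_2+2\delta)\zeta_2'+(\rho_1-\rho_2+\nu_2^2-\nu_1^2)\zeta_2\ge0.
\end{gather*}
We apply the operator $\cE f(x)=\int_0^\infty e^{-\beta_+t}f(x+t)dt$, which inverts $\beta_+-D$. Since $H\ge1$, we obtain
\begin{equation}\label{key}
\omega'+\beta_-\omega+\frac\delta{\beta_+}\le(D+\nu_1)\cE\Delta=(\beta_++\nu_1)\cE\Delta-\Delta.
\end{equation}
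The function $\zeta_2$ is positive and is not constant on any right half-line. Thus, if $m_1=m_2$, then $\cE E>0$ and the inequality in (\ref{key}) is strict.

\emph{Contact at a finite point.} At such a point, $R_1=R_2=R$, $R_1'=R_2'=R'$ and $R_1''\le R_2''$. The functions $\Phi_i=m_iF_i\zeta_i$ satisfy $\Phi_1-\Phi_2=\delta R$ and $\Phi_1'-\Phi_2'\ge\delta R'$ there. As $m_iF_i(\zeta_i'+\beta_-\zeta_i)=\Phi_i'+(h_i+\beta_-)\Phi_i$ and $h_1\ge h_2$, we get
\begin{equation}\label{touch}
m_1F_1(\zeta_1'+\beta_-\zeta_1)-m_2F_2(\zeta_2'+\beta_-\zeta_2)\ge\delta(R'+\beta_-R).
\end{equation}
If $\delta>0$, the assumption $c_1\le\rho_1$ means that $\beta_-\ge\nu_1$. Then $\zeta_1\le\nu_1/(\beta_+\beta_-)\le1/\beta_+$, and
\[
R'+\beta_-R\ge-m_1F_1\zeta_1\ge-m_1F_1/\beta_+.
\]
Dividing (\ref{touch}) by $m_1F_1\le m_2F_2$, we find in all cases that $\omega'+\beta_-\omega+\delta/\beta_+\ge0$, with a strict inequality if $m_1<m_2$. This contradicts (\ref{key}), because $\Delta=0$ and $\cE\Delta\le0$ at the contact point.

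\emph{Contact at $-\infty$.} In this case, $\nu_1=\nu_2=\nu$ and $J_1=J_2$. Hence $e^{\nu x}\Delta$ and $e^{\nu x}\cE\Delta$ tend to zero at $-\infty$. Let $\Omega(x)=\int_{-\infty}^xe^{\nu y}\omega\,dy$. Multiplying (\ref{key}) by $e^{\nu x}$ and integrating gives
\[
\Omega'+(\beta_--\nu)\Omega\le e^{\nu x}\cE\Delta\le0.
\]
As $\Omega=O(e^{\nu x})$, it follows that $\Omega\le0$, with a strict inequality if $m_1=m_2$. The same is then true of
\[
\int_{-\infty}^0e^{\nu y}\omega F_1\,dy=\Omega(0)F_1(0)+\int_{-\infty}^0\Omega\psi_1\,dy.
\]
Consequently,
\[
J_1-R_1(0)=m_1\int_{-\infty}^0e^{\nu y}\zeta_1F_1\,dy<m_2\int_{-\infty}^0e^{\nu y}\zeta_2F_2\,dy=J_2-R_2(0),
\]
which contradicts $R_1\le R_2$.
\end{proof}

\section{The size of the speed and of the threshold}\label{sec:size}

\subsection{The proof of Theorem~\ref{thm2}}

By (\ref{nec}), we may assume that $\ba>\kappa$. Propositions~\ref{prop-ex} and~\ref{prop-comp} show that, for each $\rho>\kappa$, all critical reduced waves have the same speed $c_*(\rho)$, and no reduced wave is slower. They also show that $c_*$ is strictly decreasing in $\rho$ and that $c_*(\rho_0)=\rho_0$. Thus $c_*(\rho)<\rho$ exactly when $\rho>\rho_0$, and Lemma~\ref{lem-red} gives the existence criterion. The other two monotonicity statements also follow from Proposition~\ref{prop-comp}.

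In the rest of the paper, $\rho\ge\rho_0$, and we consider a critical reduced wave in the normalized variables. Lemmas~\ref{lem-F} and~\ref{lem-w} give
\begin{equation}\label{two}
H'(I(-4))\ge\frac\gamma2,\quad I(-4)\le C\Theta,\qquad H'(I(0))\le2\gamma,\quad I(0)\ge\frac\Theta{40}\Big(1-\frac\gamma\ba\Big).
\end{equation}
Let $Y(s)=\kappa\alpha(s)/[s(\rho+\alpha(s))]$, and recall that $c_*=2\kappa\lambda$.

The upper bound in (\ref{law-c}) is trivial if $\lambda\le2$. If $\lambda>2$, then $\Theta\le C/[\lambda(\rho+\gamma)]$, as $\rho>2\kappa$. Choose $s$ so that $\alpha(s)=\gamma/2$. By (\ref{two}), $s\le S(I(-4))$, and hence
\[
\frac{\alpha(s)}s\ge\alpha'(s)\ge\frac1{I(-4)}\ge\frac{\lambda(\rho+\gamma)}C.
\]
Thus $Y(s)\ge\kappa\lambda/C$, while $\sqrt{\kappa\alpha(s)}=\kappa\lambda/\sqrt2$. This proves the upper bound in (\ref{law-c}). Taking $\rho=\rho_0$ gives the upper bound in (\ref{law-rho}), since $Y(s)\le\kappa/s$ and the supremum in (\ref{law-rho}) is at least $\kappa$.

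For the lower bounds, fix $s\in(0,1]$. If $\alpha(s)\le4\gamma$, then $\sqrt{\kappa\alpha(s)}\le c_*$. If $\alpha(s)>4\gamma$, then $I(0)\ge1/[80\lambda(\rho+\gamma)]$ by (\ref{two}), and convexity of $H$ gives
\[
\alpha(s)I(0)-s\le H(I(0))-1\le I(0)H'(I(0))\le2\gamma I(0).
\]
Hence $s\ge\alpha(s)I(0)/2$ and $Y(s)\le160\kappa\lambda$. Together with $c_*>2\kappa$, this proves (\ref{law-c}). If $\rho=\rho_0$, then in the second case $\rho=2\kappa\lambda\le2\gamma<\alpha(s)$, so $\kappa/s\le2Y(s)$. This proves (\ref{law-rho}).~$\Box$

\subsection{The square root search function}\label{sec:sqrt}

Let $\alpha(s)=\ba\sqrt s$, so that $H'(I)=\min(\ba,\ba^2I/2)$. With $M=\ba/\gamma>1$, we have
\begin{equation}\label{Asqrt}
A=\min(M,KU),\qquad K=\frac{\ba^2\Theta}{2\gamma}=\frac{k\theta}{(1-\eps)^2},\qquad k=\frac{\eps M^2}2=\frac{16\kappa^3\ba^2}{c_*^5}.
\end{equation}

\subsubsection*{The proof of (\ref{rho-sqrt})}

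Let $\rho=c_*=\rho_0$, so that $\theta\ge1/2$ by (\ref{rc}). It suffices to show that $16/243<k\le8$.

If $k>8$, then $M>4$, and (\ref{cheb}) gives $KU\ge kF/4>2F$. Hence $A>2F$ and $\int A\psi>1$, which contradicts (\ref{norm}).

Suppose now that $k\le16/243$. Then $\eps<2k<2/15$, and (\ref{odds}) implies that
\[
e^{\eps(y-x)}\le\Big(\frac{1-F(y)}{F(y)(1-F(x))}\Big)^{1/3}\qquad\hbox{for }x<y.
\]
Using also $F(1-F)\le5\psi/2$, we get
\[
F(y)\int_{-\infty}^ye^{\eps(y-x)}\psi(x)dx\le\frac32F^{2/3}(1-F)\le-\frac{45}8(F^{2/3})'.
\]
Let $g=F^{2/3}-2F+F^2$, so that $-(F^{2/3})'=2(1-F)\psi-g'$. Changing the order of integration, integrating by parts and using (\ref{w1}), we obtain
\[
1\le K\int U\psi\le\frac{45k}8\Big(2\theta\int w(1-F)\psi+\theta\int w'g\Big)\le\frac{45k}{8(1-\eps)}\Big(2+\frac12\int g_+dx\Big).
\]
The substitution $F=t^3$ and the bound $F(1-F)\le5\psi/2$ give
\[
\frac25\int g_+dx\le\int_0^1\Big(\frac{3t}{1+t+t^2}-3t^2\Big)_+dt\le\int_0^1\big(\min(3t,1)-3t^2\big)_+dt=\frac2{3\sqrt3}-\frac16<\frac14.
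\]
We arrive at the contradiction
\[
1\le\frac{16}{243}\cdot\frac{45}8\cdot\frac{15}{13}\cdot\frac{37}{16}=\frac{925}{936}.
\]
This proves (\ref{rho-sqrt}).~$\Box$

\subsubsection*{The proof of (\ref{c-sqrt1})}

We prove this estimate for $d\ge d_1$, with any fixed $d_1>0$ and with constants that depend on $d_1$. We claim that $K\asymp1$. The lower bound follows from $KU(-4)\ge1/2$ and $U(-4)\le C$.

For the upper bound, set $M_1=\sqrt{1+d_1}$ and note that $M\lambda^2=1+d$. If $M\le M_1$, then $\lambda^2\ge M_1$, and $K$ is bounded by (\ref{Asqrt}). If $M>M_1$, use (\ref{odds}) to choose $x\ge0$, depending only on $d_1$, so that $1/(1-F(x))\le M_1$. Then $A(x)\le M_1<M$, so $KU(x)\le M_1$, and $K$ is bounded by (\ref{Ulow}).

With $y=\lambda-1$, and since $\rho>2\kappa$, the relation $K\asymp1$ says that
\[
\ba^2\asymp\kappa\lambda(\lambda-1)^2(\rho+\kappa\lambda^2)\asymp\kappa^2y^5+\kappa\rho y^3+\kappa\rho y^2.
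\]
This is (\ref{c-sqrt1}), because $c_*-2\kappa=2\kappa y$.~$\Box$

\section{The asymptotics of the speed}\label{sec:asym}

For a general search function, let
\begin{equation}\label{Ka}
K=\alpha'(\sigma)\Theta,\qquad u=KU,\qquad \mathsf a(u)=\frac1\gamma H'\Big(\frac u{\alpha'(\sigma)}\Big),\qquad\hbox{so that }A=\mathsf a(u).
\end{equation}
Parts (i) and (ii) of Theorem~\ref{thm3} amount to convergence of $K$. The bounds of Section~\ref{sec:bounds} give compactness, and the limit is identified by the next lemma.

\subsection{The limit problem}

Fix $\eps,\theta\in[0,1]$ with $\eps\theta=0$, and a continuous non-decreasing function $\mathsf a$ with $\mathsf a(0)=0$. If $\eps=0$, we assume that $\mathsf a(u)=u^n$ with some $n>0$. The limit problem is to find $K>0$ and a normalized profile with $A=\mathsf a(u)$, where
\begin{equation}\label{lim1}
u(x)=\begin{cases}K(1-\eps)^2\int_x^\infty e^{\eps(y-x)}wF\,dy&\hbox{if }\eps<1,\\[2pt]
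Ke^{-x}\lim_{y\to+\infty}e^yF(y)/y&\hbox{if }\eps=1.\end{cases}
\end{equation}
Here $w\ge0$ is a non-decreasing Lipschitz solution to
\begin{equation}\label{lim2}
\theta(-w''+2w'+AFw)+(1-\theta)w=1.
\end{equation}
In particular, $w\equiv1$ if $\theta=0$.

\begin{lemma}\label{lem-lim}
The limit problem has a solution for at most one value of $K$.
\end{lemma}

\begin{proof}
Take two solutions with $K_1<K_2$. As $x\to+\infty$, the term $AFw$ decays exponentially. Hence $w_i\to1/(1-\theta)$ if $\theta<1$, and $w_i\sim x/2$ if $\theta=1$. By (\ref{F2}), for any translates of the two solutions,
\begin{equation}\label{ratio}
\lim_{x\to+\infty}\frac{u_1}{u_2}=\frac{K_1}{K_2}\lim_{x\to+\infty}\frac{F_1}{F_2}\in(0,\infty).
\end{equation}
If $\eps>0$, then $e^{\eps x}u_i$ has a finite positive limit at $-\infty$. If $\eps=0$, let $\Pi(u)=u^{n+1}/(n+1)$. Integrating (\ref{lim2}) over $(x,0)$, and using $u'=-KwF$ and (\ref{odds}), gives
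\[
\theta\Pi(u_i)+(1-\theta)u_i=K_i|x|+O(1)\qquad\hbox{as }x\to-\infty.
\]
In this case, $u_1/u_2$ has a limit less than one at $-\infty$, for any translates.

In all cases, $\log u_1$ is Lipschitz, and $u_1$ decreases from $+\infty$ to $0$. It follows that $\sup_xu_1(x+\tau)/u_2(x)$ is finite and continuous in $\tau$. It is less than one for large $\tau$ and larger than one for very negative $\tau$. We translate the first solution so that $\sup u_1/u_2=1$. Lemma~\ref{lem-comp} then gives $h_1\ge h_2$ and $F_1\le F_2$.

If $\theta=0$, then (\ref{lim1}) implies $u_1\le(K_1/K_2)u_2$, a contradiction. If $\theta>0$, then $\eps=0$ and both limits of $u_1/u_2$ are less than one, so $u_1$ touches $u_2$ at some $\bar x\in\R$. Let $\omega=K_1w_1-K_2w_2$, $\Delta=\Pi(u_1)-\Pi(u_2)\le0$ and $\beta_\pm=\theta^{-1/2}\pm1$. The computation that led to (\ref{touch}), with $R_i=u_i$, $\zeta_i=K_iw_i$, $m_i=1$ and $\nu_i=0$, shows that $\omega'+\beta_-\omega\ge0$ at $\bar x$. On the other hand,
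\[
(\beta_+-D)(D+\beta_-)\omega=\frac{K_1-K_2}\theta+\Delta'.
\]
Applying $\cE$ and using $\Delta(\bar x)=0$, we get
\[
(\omega'+\beta_-\omega)(\bar x)=\frac{K_1-K_2}{\theta\beta_+}+\beta_+\cE\Delta(\bar x)<0,
\]
a contradiction.
\end{proof}

\subsection{Small diffusion and a large discount rate}

We now prove parts (i) and (ii) of Theorem~\ref{thm3}. Take a sequence of parameters as in one of these parts, indexed by $j$.

\subsubsection*{Compactness}

In case (ii), $\theta_j\to0$ since $\gamma_j<\ba$. By (\ref{two}), $H'(C\Theta_j)\ge\kappa/2$, so $\Theta_j$ is bounded from below. This forces $\lambda_j\to1$ and $\gamma_j\to\kappa$, and we set $(\eps_0,\theta_0)=(1,0)$. The functions $\mathsf a_j$ converge to the function $\mathsf a$ given by (\ref{Ka}) with $\gamma=\kappa$, and $\mathsf a(+\infty)=\ba/\kappa>1$.

In case (i), the estimate (\ref{law-rho}) gives $c_*\le\rho_0\le C(\sqrt{\kappa\alpha(s)}+\kappa/s)$ for each fixed $s$. Hence $\gamma_j\to0$ and $\sigma_j\to0$. By concavity, the convergence $\alpha(t\sigma_j)/\alpha(\sigma_j)\to t^\eta$ may be differentiated, so $\alpha'(t\sigma_j)/\alpha'(\sigma_j)\to t^{\eta-1}$. If $\eta<1$, it follows that $\mathsf a_j(u)\to\mathsf a(u)=u^{\eta/(1-\eta)}$. If $\eta=1$, the limit $\mathsf a(u)$ is $0$ for $u<1$ and $+\infty$ for $u>1$.

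In all cases, $\mathsf a(0+)=0$, $\mathsf a(+\infty)>1$, and $1-\gamma_j/\ba$ is bounded away from zero. The bound $\mathsf a_j(CK_j)\ge A_j(-4)\ge1/2$ keeps $K_j$ away from zero. The bound $A_j\le1/(1-F_j)$ at a fixed large $x$, together with (\ref{Ulow}), keeps $K_j$ bounded. In case (i), we have $\alpha'(\sigma_j)/\gamma_j\to+\infty$, so this implies $\eps_0\theta_0=0$.

By Lemmas~\ref{lem-F} and~\ref{lem-w} and Helly's theorem, along a subsequence $K_j\to K\in(0,\infty)$, $b_j\to b$, $F_j\to F$ in $C^1_{loc}$, and $w_j\to w$ and $s_j\to s$ pointwise. The function $F$ goes from $1$ to $0$ by (\ref{odds}), and it satisfies (\ref{F2}). If $\theta_0>0$, then $w$ is Lipschitz by (\ref{w1}).

On the set $\{F<1\}$, the functions $A_j$ are locally bounded, so we may assume that $A_j\to A$ there. On this set, $G_j\to G=1-\int_x^\infty A\psi$, and the differential equations in (\ref{norm}) and (\ref{w}) pass to the limit in the sense of distributions. In case (i), $s=0$ on this set, since $s_j\le\gamma_jA_j/\ba$. In case (ii), $s(+\infty)=0$, since $I_j\le Ce^{-\eps_jx}$ for $x\ge0$.

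If $\eps_0<1$, then $u_j$ converges to the first expression in (\ref{lim1}) by dominated convergence. If $\eps_0=1$, then $\theta_0=0$ and $w=1-s$ a.e.\ on $\{F<1\}$, so $w(+\infty)=1$. We write
\[
U_j(x)=e^{-\eps_jx}(1-\eps_j)^2\int_x^\infty e^{-(1-\eps_j)y}w_j(y)\,e^yF_j(y)dy.
\]
Bounded intervals do not contribute in the limit. For $y\ge L\ge0$, we have $e^yF_j=b_jy+O(1)$ and $w_j(L)\le w_j\le1/(1-\theta_j)$. Letting $j\to\infty$ and then $L\to\infty$ gives $u_j\to Kbe^{-x}$. Thus $u_j$ converges to the function $u$ in (\ref{lim1}) in both cases.

\subsubsection*{The value of $K$}

In case (ii), and in case (i) with $\eta<1$, we have $A_j\to\mathsf a(u)$ locally uniformly on $\R$. The limit equations then hold on the whole line. The equation for $F$ and the condition $F(-\infty)=1$ force $G(-\infty)=0$. We have thus obtained a solution to the limit problem; note that $w$ does not enter (\ref{lim1}) when $\eps_0=1$. By Lemma~\ref{lem-lim}, $K$ depends only on $\mathsf a$, $\eps_0$ and $\theta_0$, so the whole sequence $K_j$ converges. This proves (\ref{Klim}) for $\eta<1$. It also proves part (ii), where $K_j\sim\alpha'(\alpha^{-1}(\kappa))/[\rho_j(\lambda_j-1)^2]$.

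Let now $\eta=1$, and write $\{F<1\}=(x_1,\infty)$. On this set, $u\le1$ because $A_j$ is locally bounded. The limit equation for $w$ shows that $w$ does not vanish on any subinterval, so $u$ is strictly decreasing there. Hence $u<1$, $A=0$ and $G=1$ on $(x_1,\infty)$. It follows that $x_1$ is finite and
\[
F=(1+y)e^{-y}\qquad\hbox{for }y=x-x_1\ge0.
\]
For $x<x_1$ we have $F=1$, so $G_j(x)\to0$ by (\ref{norm}). For $x<x_1<x'$, this gives
\[
A_j(x)(1-F_j(x'))\ge G_j(x')-G_j(x)\to1.
\]
As $x'$ may be arbitrarily close to $x_1$, we get $A_j(x)\to+\infty$. Thus $u(x)\ge1$, and so $u(x_1)=1$.

If $\theta_0=0$, then $w=1$ on $(x_1,\infty)$, and (\ref{lim1}) gives $1/K=2-\eps_0$. If $\theta_0>0$, then $A_jw_j$ is bounded in $L^1_{loc}$ by (\ref{w}), so $w=0$ on $(-\infty,x_1]$. Solving (\ref{lim2}) for $y>0$, we find
\[
w=\frac{1-\exp[-(\theta_0^{-1/2}-1)y]}{1-\theta_0}\ \hbox{ if }\theta_0<1,\qquad w=\frac y2\ \hbox{ if }\theta_0=1.
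\]
Therefore, $1/K=\int_0^\infty w\,(1+y)e^{-y}dy=(2+\sqrt{\theta_0})/(1+\sqrt{\theta_0})$. This proves (\ref{K1}).~$\Box$

\subsubsection*{The proof of (\ref{power}) and (\ref{finite})}

If $\rho=\rho_0$, the equality in (\ref{rc}) and $\eps_0\theta_0=0$ force $(\eps_0,\theta_0)=(0,1)$. Then (\ref{Klim}) reads $\alpha'(\sigma)\sim K_\eta(0,1)\kappa\lambda^3$. If $\rho$ is fixed and $\alpha'(0)=+\infty$, then $\theta\to0$ and $\Theta\to0$, so $(\eps_0,\theta_0)=(0,0)$ and $\alpha'(\sigma)\sim K_\eta(0,0)\rho\lambda$. For $\alpha(s)=\ba s^\eta$, we substitute $\alpha'(\sigma)=\eta\ba^{1/\eta}(\kappa\lambda^2)^{1-1/\eta}$ and obtain (\ref{power}). If $\alpha'(0)<+\infty$, then $\eta=1$ and $K_1(0,1)=2/3$, which gives (\ref{finite}).~$\Box$

\subsection{The critical search efficiency}

\subsubsection*{The proof of Theorem~\ref{thm3}(iii)}

Take any sequence $\kappa\uparrow\ba$ with $\rho\ge\rho_0$. The constants below may depend on $\alpha$. By (\ref{nec}), both $\mu=1-\gamma/\ba$ and $\delta=1-\eps$ tend to zero. Let $I_0=1/\alpha'(1)$, and let $x_0$ be the point where $I(x_0)=I_0$. Then
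\begin{equation}\label{mu}
\ba\mu=\int_0^\infty\big[\ba-H'(I(x_0+t))\big]\psi(x_0+t)dt.
\end{equation}
Since $I(x_0+t)\le I_0e^{-t/2}$ for $t\ge0$, we have $F(x_0+1)/C\le\mu\le F(x_0)$. By (\ref{F2}), it follows that $x_0\to+\infty$ and $x_0\sim\log(1/\mu)$.

Let $W=(1-\theta)w\in[0,1]$ and $r=(1-\theta)/\theta$, so that $r\ge\eps$ by (\ref{rc}). The function $g=1-W$ solves
\[
r^{-1}(-g''+2\delta g')+g=s+r^{-1}AFW.
\]
Thus $g$ is the convolution of the right side with a probability density whose tails decay at the exponential rates $\sqrt{\delta^2+r}\pm\delta\ge1/2$. The right side is uniformly bounded, and at $x_0+t$ it is at most $S(I_0e^{-t/2})+CF(t)$ for $t\ge0$. Hence $W(x_0+t)\to1$ as $t\to+\infty$, uniformly along the sequence.

Set $\Theta'=\Theta/(1-\theta)=\lambda/[(\lambda-1)^2(\rho-\kappa)]$. For a fixed $t\ge0$ and $x=x_0+t$, we get from (\ref{F2}) and (\ref{U}) that
\begin{equation}\label{Iasym}
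I(x)\sim\Theta'be^{-x}\delta^2\int_0^\infty(x+y)e^{-\delta y}W(x+y)dy\sim\Theta'be^{-x}(1+\delta x_0).
\end{equation}
In the last step, we used that bounded intervals of $y$ carry a vanishing fraction of the weight $(x+y)e^{-\delta y}$. Since $\Theta'\le C\delta^{-2}$, taking $t=0$ gives $\delta^2\le C(1+x_0)e^{-x_0}$, so $\delta x_0\to0$. Thus (\ref{Iasym}) says that $I_0\sim\Theta'be^{-x_0}$ and $I(x_0+t)\to I_0e^{-t}$.

Next, $\psi(x_0+t)\sim bx_0e^{-x_0-t}$. Indeed, $\psi=(P-P')e^{-x}$, where $P=e^xF$ has $0\le P'\le C$. By (\ref{F2}), we may use dominated convergence in (\ref{mu}), and obtain
\[
\frac{\ba\mu}{bx_0e^{-x_0}}\to\int_0^\infty[\ba-H'(I_0e^{-t})]e^{-t}dt=\frac{\ba I_0-H(I_0)+H(0)}{I_0}=\frac1{I_0}.
\]
Therefore, $\ba\mu\sim x_0/\Theta'$, which is (\ref{loglaw}).~$\Box$

\subsubsection*{The proof of (\ref{deficit}) and (\ref{c-sqrt2})}

Let $y=\lambda-1$, and note that $1+d=(1+y)^2/(1-\mu)$. If $\rho$ is bounded, then (\ref{loglaw}) implies that $\log\mu\sim2\log y$ and $\mu=o(y)$, so $y\sim d/2$. As $c_{FKPP}-c_*\sim\kappa\mu$, we obtain (\ref{deficit}).

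Finally, let $\alpha(s)=\ba\sqrt s$. After a change of the time unit, we may take $\ba=1$. By (\ref{loglaw}), there is an absolute constant $d_1>0$ such that, for $d\le d_1$ and all $\rho\ge\rho_0$,
\[
d\asymp y+\mu,\qquad \frac{\mu}{\log(1/\mu)}\asymp\frac\rho\kappa\,y^2.
\]
The bounds $y\le d$ and $\mu\le d$ give the upper bound in (\ref{c-sqrt2}). At least one of $y$ and $\mu$ is comparable to $d$, and this gives the lower bound. For $d_1\le d\le1$, the right sides of (\ref{c-sqrt1}) and (\ref{c-sqrt2}) are both comparable to $\kappa(\kappa/\rho)^{1/2}$, and (\ref{c-sqrt1}) was proved in this range in Section~\ref{sec:sqrt}. This completes the proof of Theorem~\ref{thm1}.~$\Box$

\end{document}
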